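\documentclass[10pt, pre, amsmath, onecolumn, nofootinbib]{revtex4-1}
\usepackage{amssymb,mathtools,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qu}{{\rm qu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{The long-range active Riesz gas beyond weak noise:\\ exact large-scale fluctuations and absence of melting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider $N$ run-and-tumble particles on a circle which repel each other through the Riesz potential $\sim g/|x|^s$, in the long-range regime $-1<s<1$. The stationary measure of this gas is not known, and its fluctuations have so far been computed by linearizing the dynamics at weak noise. We remove this restriction. For any speed and tumbling rate, we prove bounds on the difference between the true displacements and those of the linearized dynamics driven by the same noise. For $s<1/2$ this difference is bounded in mean square, uniformly in $N$. For $1/2\le s<1$ it is smaller than the displacements by a power of the scale. It follows that for $0\le s<1$ the weak noise predictions for large gaps and long times are asymptotically exact at any activity, amplitudes included, and that the fluctuations become Gaussian. For $0<s<1$ the finite-dimensional distributions of a tagged particle converge to those of a fractional Brownian motion of Hurst index $\frac{s}{2(1+s)}$. We also treat the gas started from a perfect lattice. For $-1<s<0$ we show that the gas does not melt: at any activity the displacements have a bounded variance, and a local observable has periodic correlations at all distances.
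\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

Few exact results are available for interacting active particles, largely because their stationary state is not a Gibbs measure. A simple example is a gas of run-and-tumble particles (RTPs) in one dimension. Each particle carries a velocity $\pm v_0$ whose sign is reversed at rate $\gamma$. If the repulsion diverges at contact the particles cannot cross. At strong activity they then jam into clusters, and the usual hydrodynamic equations for the densities do not close \cite{ADBM1}.

For the Riesz interaction $\sim g/|x|^s$ \cite{Lewin}, much is known when the particles are Brownian. The variance of a tagged particle grows logarithmically for $s=0$ \cite{Spohn}, and a central limit theorem was recently proved at inverse temperature $2$ \cite{OS}. For $0<s<1$, macroscopic fluctuation theory predicts a variance $\propto t^{s/(1+s)}$ \cite{DKM}, and the equilibrium gap fluctuations are known to be Gaussian at large scales \cite{Boursier1,Boursier2}. For $-1<s<0$, simulations suggested a melting transition \cite{Lelotte}, but Pei \cite{Pei} has since proved that the displacement variance is bounded at every temperature. The proofs of these results rely on the explicit equilibrium measure, for instance through the Brascamp--Lieb inequality.

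The active Riesz gas was studied by Touzo, Le Doussal and Schehr \cite{TLS}, following their work on the case $s=0$ \cite{ADBM1,ADBM2}. They linearized the equations of motion around the lattice and obtained the space-time correlations of the displacements. At large scales these take the Brownian form, at the temperature $T_{\rm eff}=v_0^2/(2\gamma)$. The linearization was argued to be accurate when the relative displacements of neighbors are small, which requires weak noise. For $s<0$ they used a Lindemann criterion to estimate a melting temperature. In a later work \cite{TLS26} they found the same long-time amplitudes for the current, by linearizing the Dean--Kawasaki equation for a regularized potential which lets the particles cross. To our knowledge, neither linearization has been controlled. It was thus not known whether these formulas describe the single-file active gas beyond weak noise, nor whether the active crystal melts.

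Here we answer both questions in the whole long-range regime. The main results are summarized in the next subsection and stated precisely in Section~\ref{sec:results}. Sections~\ref{sec:apriori} and \ref{sec:force} contain the two main steps of the proof, which is completed in Section~\ref{sec:conseq}. We conclude in Section~\ref{sec:conclusion}. The properties of the linearized dynamics that we need are collected in the Appendix.

\subsection{Goal and summary of main results}

Our goal is to compare the true displacements $u_i(t)$ with the solution $\xi_i(t)$ of the linearized, or harmonic, equations of \cite{TLS}, for the same realization of the noise. We assume no small parameter. In the stationary state we find
\be
\la (u_i-\xi_i)^2\ra \le \begin{cases} C & \text{for } -1<s<1/2\;,\\ C N^{2s-1+\epsilon} & \text{for } 1/2\le s<1\;,\end{cases}
\ee
for any $\epsilon>0$, with similar bounds for increments in space and time. By comparison, $\la\xi_i^2\ra$ is of order $N^s$ for $s>0$, $\ln N$ for $s=0$ and $1$ for $s<0$. The harmonic theory thus gives the exact large-scale fluctuations for $0\le s<1$, even when the gas is locally very far from a lattice. For $s<0$, crystalline order survives at any activity.

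The mechanism is the following. The anharmonic part of the force is the discrete gradient of a stress. If this stress has a flat spatial spectrum, the anharmonic force has a spectrum $\sim q^2$ at small wavevector $q$. Since the relaxation rate is $\sim|q|^{1+s}$, the spectrum of $u-\xi$ is then at most of order $|q|^{-2s}$. For $s<1$ this is negligible compared to the harmonic spectrum $|q|^{-1-s}$.

The difficulty is to control the stress without knowing the stationary state. We first bound the gaps from above and from below, by comparing the gas with a copy of itself in which the labels are shifted. We then bound the spectrum of the stress, by following the response to a local change of the noise.

Several of the tools come from earlier work on Brownian systems. The difference of two coupled trajectories solves a parabolic equation with random coefficients, a fact used for gradient interfaces \cite{FS} and for the Dyson Brownian motion \cite{BEYY}. Concentration with respect to the driving noise was applied to Langevin dynamics in \cite{AD,Dario}. The decomposition of the response into levels follows the truncation method of Boccardo and Gallou\"et \cite{BG}, and our order parameter is adapted from \cite{AM,AGL}. Apart from elementary analysis, the only results that we use without proof are the Efron--Stein inequality and Lyapunov's central limit theorem.

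\section{Details of main results}\label{sec:results}

We consider $N\ge2$ particles at density $\rho$ on a circle, with a repulsive pair force $g/r^{1+s}$ summed over the periodic images, and $-1<s<1$. We measure lengths in units of $1/\rho$, and all times and rates in terms of $\tau=1/(g\rho^{s+2})$. The positions are extended to an increasing sequence with $x_{i+N}=x_i+N$. The model of \cite{TLS} then reads
\be\label{eom}
\dot x_i=\sum_{k\ge1}\big[f(x_i-x_{i-k})-f(x_{i+k}-x_i)\big]+v\,\sigma_i(t)\;,\qquad f(r)=r^{-1-s}\;,
\ee
where $v=v_0/(g\rho^{s+1})$. The $\sigma_i=\sigma_{i+N}=\pm1$ are $N$ independent stationary telegraphic noises with tumbling rate $\gamma$. The series converges since its terms are $O(k^{-2-s})$. We set
\be
z=1+s\;,\qquad T=\frac{v^2}{2\gamma}\;,\qquad \kappa(r)=-f'(r)=z\,r^{-2-s}\;,\qquad \nabla_kY_i=Y_{i+k}-Y_i\;,
\ee
so that $T$ equals $T_{\rm eff}/(g\rho^s)$. The displacements are $u_i=x_i-i-\bar x$, where $\bar x=\frac1N\sum_{i=1}^N(x_i-i)$. The harmonic dynamics is
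\be\label{harm}
\dot\xi_i=-(H\xi)_i+v\sigma_i-\frac vN\sum_{j=1}^N\sigma_j\;,\qquad (H\xi)_i=\sum_{k\ge1}\kappa(k)\,(2\xi_i-\xi_{i+k}-\xi_{i-k})\;,
\ee
with $\sum_{i=1}^N\xi_i=0$. The eigenvalues of $H$, for $q\in\frac{2\pi}{N}\mathbb Z\cap(-\pi,\pi]$, are
\be\label{mu}
\mu_q=4\sum_{k\ge1}\kappa(k)\sin^2\frac{qk}{2}\underset{q\to0}{\simeq}a|q|^z\;,\qquad a=\frac{\pi}{\Gamma(1+s)\cos(\pi s/2)}\;.
\ee
In particular $\mu_q/|q|^z$ lies between two positive constants.

We denote by $u$ and $\xi$ the stationary solutions (annealed initial condition), and by $u^\qu$ and $\xi^\qu$ the solutions which vanish at $t=0$ (quenched initial condition). All four are driven by the same noise. Brackets denote averages over the noise, and $\simeq$ means that the ratio of the two sides tends to one.

Throughout the paper we fix $s$, $\gamma>0$, an arbitrarily large speed $v_*$, and a small $\epsilon>0$. The positive constants $C$ and $c$ may depend on these four numbers, and on the order of a moment when one is involved. They do not depend on $N$, on $v\in(0,v_*]$, on the labels or on time. The errors involve the exponents
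\be
\theta_1=\max(0,\,2s-1+\epsilon)\;,\qquad \theta_2=\tfrac12\max(0,\,3s-1+\epsilon)\;.
\ee
We take $\epsilon<1-s$, and in addition $\epsilon<1-2s$ if $s<1/2$, and $\epsilon<1-3s$ if $s<1/3$. Thus $\theta_1=0$ for $s<1/2$, $\theta_2=0$ for $s<1/3$, and both exponents are smaller than $s$ when $s>0$.

\subsection{Comparison with the harmonic theory}

Let $y=u-\xi$. To a separation $k$ and a time difference $t$ we associate the length $\LL=1+|k|+|t|^{1/z}$. Our main result is that, for all $-1<s<1$,
\be\label{main}
\la y_i^2\ra\le Cv^4N^{\theta_1}\;,\qquad \big\la(y_k(t)-y_0(0))^2\big\ra\le Cv^4\LL^{\theta_1}\;.
\ee
For the variances themselves we obtain
\be\label{mainvar}
\big|\la u_i^2\ra-\la\xi_i^2\ra\big|\le Cv^3N^{\theta_2}\;,\qquad
\Big|\big\la(u_k(t)-u_0(0))^2\big\ra-\big\la(\xi_k(t)-\xi_0(0))^2\big\ra\Big|\le Cv^3\LL^{\theta_2}\;.
\ee
The stationary correlations of the gaps and of the time displacements computed in \cite{TLS} are linear combinations of these increment variances. Since the harmonic terms are proportional to $v^2$, Eq.~\eqref{mainvar} justifies the weak noise computation at fixed $k$ and $t$, with an error uniform in $N$. It also determines the large-scale behavior at any $v$, to which we now turn.

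\subsection{Gaps and tagged particle}

Let $0<s<1$ and fix any $v$ and $\gamma$. When $n\to\infty$ and $N/n\to\infty$, the field $n^{-s/2}[u_{\lfloor nx\rfloor}(n^zt)-u_0(0)]$ converges, in its finite-dimensional distributions and in its second moments, to a centered Gaussian field. The limit has stationary increments, with variance
\be\label{Blim}
\mathcal B(x,t)=\frac{2T}{\pi}\int_0^\infty dp\;\frac{1-\cos(px)\,e^{-ap^z|t|}}{a\,p^z}\;.
\ee
At $x=0$ it is a fractional Brownian motion of Hurst index $s/(2z)$. In particular, for $1\ll k\ll N$ and $1\ll t\ll N^z$,
\be\label{amplitudes}
D_k(0)=\la(u_k-u_0)^2\ra\simeq\frac{T\,k^s}{\pi\tan(\pi s/2)}\;,\qquad
C_0(t)=\la(u_0(t)-u_0(0))^2\ra\simeq U_sT\,t^{s/z}\;,\qquad U_s=\frac{2\,\Gamma(1/z)}{\pi s\,a^{1/z}}\;.
\ee
These are the amplitudes predicted in \cite{TLS} at weak noise, and we find that the activity does not renormalize them. The same statements hold for the position $x_0(t)-x_0(0)$, because the motion of $\bar x$ has variance at most $2Tt/N\ll t^{s/z}$.

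For the active log-gas $s=0$, with $|k|\le N/2$ and $|t|\le N$, we obtain
\be\label{loggas}
\big\la(u_k(t)-u_0(0))^2\big\ra=\frac{2T}{\pi^2}\ln(1+|k|+|t|)+O(1)\;.
\ee
Divided by its standard deviation, this increment becomes Gaussian as $|k|+|t|\to\infty$.

\subsection{Quenched initial condition}

For $s<0$, the variance of $u_i^\qu(t)$ is bounded uniformly in $t$ and $N$. For $0\le s<1$ and $t\ge1$ we find
\be\label{mainqu}
\big\la(u_i^\qu(t)-\xi_i^\qu(t))^2\big\ra\le C\,t^{\frac{s+\theta_1}{2z}}\;.
\ee
For $0<s<1$ the right hand side is $o(t^{s/z})$. In the same limit as above, the finite-dimensional distributions and the second moments of $n^{-s/2}u_0^\qu(n^zt)$ therefore converge to those of a centered Gaussian process, with covariance
\be\label{covqu}
\frac{U_sT}{2}\Big[(t_1+t_2)^{s/z}-|t_1-t_2|^{s/z}\Big]\;.
\ee
For $s=0$ and $1\ll t\ll N$, the displacement $u_0^\qu(t)$ is asymptotically Gaussian with variance $\simeq\frac{T}{\pi^2}\ln t$.

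\subsection{Absence of melting}

For $-1<s<0$ we find $\la u_i^2\ra\le Cv^2$, uniformly in $N$. The resulting order can be detected without labeling the particles. We take the stationary state to be rotation invariant, i.e., $x_j=j+u_j+\bar x$ with $\bar x$ uniform on the circle and independent of $u$. Fix a smooth function $\varphi$ with values in $[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. For $M\ge1$ define
\be\label{orderpar}
\mathcal O_M(X)=\prod_{j\in\mathbb Z}\exp\Big[2\pi i\,\varphi\Big(\frac{x_j-X}{M}\Big)\Big]\;.
\ee
This observable depends only on the particles within a distance $M$ of the point $X$. We show that for all $X$ and $N$
\be\label{LRO}
\Big|\big\la\mathcal O_M(X)\,\overline{\mathcal O_M(0)}\big\ra-e^{2\pi iX}\Big|\le CM^{-|s|/2}\;.
\ee
At any activity one can thus choose $M$, independently of $N$, such that this correlation oscillates with the period of the lattice at all distances. There is no transition to a fluid with decaying correlations, in particular none at the Lindemann temperature estimated in \cite{TLS}.

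\section{Derivation of the results: bounds on the gaps}\label{sec:apriori}

We use the following construction of the noise. At the times of a Poisson process of rate $2\gamma$ on the real line, called renewals, particle $i$ draws a new sign $\pm1$ with equal probabilities. Then $\sigma_i(t)$ is the last sign drawn. We write $d_i=x_{i+1}-x_i$ for the gaps, and $|Y|_1$, $|Y|_2$ for the $\ell^1$ and $\ell^2$ norms of a periodic sequence over one period.

\subsection{Difference of two trajectories}\label{sec:diff}

Let $x$ and $x'$ be two ordered solutions of \eqref{eom}, with noises $\sigma$ and $\sigma'$. Their difference $w=x'-x$ obeys exactly
\be\label{diff}
\dot w_i=\sum_{j\in\mathbb Z,\,j\ne i}\kappa_{ij}\,(w_j-w_i)+\eta_i\;,\qquad
\kappa_{ij}=\int_0^1d\lambda\;\kappa\big((1-\lambda)|x_j-x_i|+\lambda|x'_j-x'_i|\big)\;,
\ee
with $\eta=v(\sigma'-\sigma)$. The coefficients are positive and symmetric, and $\kappa_{i+N,j+N}=\kappa_{ij}$. For a convex function $\Psi$ with derivative $\chi$, summation by parts gives
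\be\label{entropy}
\frac{d}{dt}\sum_{i=1}^N\Psi(w_i)=-\sum_{i=1}^N\sum_{k\ge1}\kappa_{i,i+k}\,\big[\chi(w_{i+k})-\chi(w_i)\big]\,\nabla_kw_i+\sum_{i=1}^N\chi(w_i)\,\eta_i\;.
\ee
If $\Psi$ has a kink, this holds for almost every $t$. All the terms of the double sum are non-negative. Choosing $\Psi(w)=|w|$, we obtain
\be\label{L1}
|w(t)|_1\le|w(0)|_1+\int_0^t dt'\,|\eta(t')|_1\;.
\ee

An important special case is $x'_i=x_{i+m}-m$, which solves \eqref{eom} with $\sigma'_i=\sigma_{i+m}$. Then $w=\nabla_mu$. By linearity, Eqs.~\eqref{diff} and \eqref{entropy} apply to both $w=\pm\nabla_mu$, with $\eta=\pm v\nabla_m\sigma$.

{\bf Opening of a small gap.} Take $m=1$, so that $\nabla_1u_i=d_i-1$. We claim that, for any $\delta>0$ and $n\ge1$,
\be\label{push}
d_0\le\delta\quad\text{and}\quad x_n-x_0\ge4n\delta\quad\Longrightarrow\quad\sum_{j\ge1}\kappa_{0j}\,(d_j-\delta)_+\ge n\delta\,\kappa(4n\delta)\;.
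\ee
Indeed, for $j\ge1$ the argument of $\kappa$ in the definition of $\kappa_{0j}$ is $x_j-x_0+\lambda(d_j-d_0)\le x_j-x_0+\lambda d_j$. Since $\kappa$ is decreasing, each gap $d_j\ge2\delta$ contributes
\be
\kappa_{0j}\,(d_j-\delta)\ge\frac12\,\kappa_{0j}\,d_j\ge\frac12\int_{x_j-x_0}^{x_{j+1}-x_0}dr\,\kappa(r)\;.
\ee
Among $d_0,\dots,d_{n-1}$, the gaps smaller than $2\delta$ have a total length of at most $2n\delta$. The others therefore cover a length at least $2n\delta$ of the interval $0\le r\le4n\delta$, on which $\kappa(r)\ge\kappa(4n\delta)$. This proves \eqref{push}.

{\bf Existence of the dynamics and of the stationary state.} Suppose that the smallest gap is $d_0=\delta\le1/4$. All the terms $\kappa_{0j}(d_j-d_0)$ in \eqref{diff} are then non-negative, and \eqref{push} with $n=N$ gives $\dot d_0\ge N\delta\,\kappa(4N\delta)-2v$. This is positive for $\delta$ below some $\delta_N>0$. Hence the particles never collide, the solution exists for all times, and the gaps remain larger than $\delta_N$ if one starts from the lattice.

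Next, apply \eqref{entropy} with $\Psi(w)=w^2/2$ to two solutions with the same noise and the same $\bar x$. Since $\kappa_{i,i+1}\ge\kappa(N)$ and $\sum_{i=1}^Nw_i=0$, their difference decays exponentially, at a rate depending on $N$. Moreover, the ordering implies $|u_i-u_j|<N$. The displacements of the gas started from the lattice at time $t_0$ thus converge as $t_0\to-\infty$. This defines the unique stationary solution $u(t)$, and $u^\qu(t)-u(t)\to0$ as $t\to\infty$, uniformly in the noise.

\subsection{A balance inequality}

From here to the end of Section~\ref{sec:force} we work with the quenched solution and drop the superscript. We fix $t\ge1$ and average over both the noise and the time,
\be
\la\,\cdot\,\ra_t=\frac1t\int_0^tdt'\,\la\,\cdot\,(t')\ra\;.
\ee
The corresponding probability $P_t$ is invariant under shifts of the labels. All our bounds will be uniform in $t$, and the stationary state will be reached by taking $t\to\infty$.

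Let $w=\pm\nabla_mu$ and $b\ge0$. We apply \eqref{entropy} with $\Psi(w)=(w-b)_+$. Only the pairs with one value above $b$ and the other at most $b$ contribute to the double sum. Since $\sum_i\Psi(w_i)$ is non-negative and vanishes initially, integration over time gives
\be\label{balance}
\Big\la\one_{w_0>b}\sum_{j\ge1}\kappa_{0j}\,(b-w_j)_+\Big\ra_t\le\big\la\one_{w_0>b}\;\eta_0\big\ra_t\;,\qquad\eta_0=\pm v(\sigma_m-\sigma_0)\;.
\ee

Let $Q(b)=P_t(w_0>b)$. The right hand side of \eqref{balance} is at most $2vQ(b)$. We also need a bound which takes into account the finite memory of the noise. For any $h>0$,
\be\label{source}
\big\la\one_{w_0>b}\;\eta_0\big\ra_t\le v\,\big[Q(b-h)-Q(b+h)+e^{-\gamma h/v}\big]\;.
\ee
To prove it, fix a time $t'$ and a particle $j$, and reverse the last sign drawn by $j$ before $t'$. This operation preserves the law of the noise and reverses $\sigma_j(t')$. If $\tilde w_0$ is the new value of $w_0(t')$, we have
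\be
\la\one_{w_0>b}\,\sigma_j\ra=\tfrac12\big\la(\one_{w_0>b}-\one_{\tilde w_0>b})\,\sigma_j\big\ra\;.
\ee
The time $t_a$ elapsed since that renewal is exponential with rate $2\gamma$, and \eqref{L1}, applied to the original and the modified trajectories, gives $|\tilde w_0-w_0|\le2vt_a$. The two indicators can thus differ only if $b-h<w_0\le b+h$, or if $2vt_a\ge h$. The latter event has probability $e^{-\gamma h/v}$. Adding the contributions of $j=0$ and $j=m$ and averaging over $t'$ yields \eqref{source}.

\subsection{Distances between particles}

Fix $0<\beta<\min(z/2,\,1-z/2,\,1/4,\,\epsilon/16)$ and set $\alpha=z/2+\beta$. Note that $\alpha<1$, which is possible because $s<1$. We now show that, for all $m\ge1$,
\be\label{tail}
\mathcal P_m\equiv P_t\big(|\nabla_mu_0|>vm^\alpha\big)\le Ce^{-cm^\beta}\;.
\ee
The idea is that an excess at the scale $m$ relaxes quickly unless there is also an excess at the scale $2m$.

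Let $G$ be the event that $|\nabla_{2m}u_i|\le v(2m)^\alpha$ for all $0\le i\le m$, so that $P_t(G^c)\le2m\,\mathcal P_{2m}$. On $G$ we have
\be
x_{3m}-x_0\le(x_{2m}-x_0)+(x_{3m}-x_m)\le4(1+v_*)\,m\;.
\ee
For $1\le j\le2m$, both $x_j-x_0$ and $x_{j+m}-x_m$ are at most $x_{3m}-x_0$. Hence $\kappa_{0j}\ge c\,m^{-1-z}$ on $G$. Define $\nu\in(0,1/2)$ by $2^{\alpha-1}=1-2\nu$. On $G$ we also have
\be
\sum_{j=1}^{2m}w_j=\pm\sum_{i=1}^m\nabla_{2m}u_i\le2m\,(1-2\nu)\,vm^\alpha\;.
\ee
For $b\ge b_0\equiv(1-\nu)vm^\alpha$, this implies $\sum_{j=1}^{2m}(b-w_j)_+\ge2\nu vm^{1+\alpha}$. The left hand side of \eqref{balance} is therefore at least $v\lambda_m[Q(b)-P_t(G^c)]$, with $\lambda_m=c\,m^{\alpha-z}=c\,m^{\beta-z/2}$. Using \eqref{source} and $Q(b)\ge Q(b+h)$, we obtain
\be
(1+\lambda_m)\,Q(b+h)\le Q(b-h)+\lambda_mP_t(G^c)+e^{-\gamma h/v}\;.
\ee
We choose $h=vm^\beta$ and use this inequality $J=\lfloor\nu m^{z/2}/2\rfloor$ times, for $b=b_0+h,\,b_0+3h,\dots$ Since $b_0+2Jh\le vm^\alpha$, we find
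\be
Q(vm^\alpha)\le(1+\lambda_m)^{-J}+P_t(G^c)+\lambda_m^{-1}e^{-\gamma m^\beta}\;.
\ee
The first and the last terms are at most $Ce^{-cm^\beta}$. Adding the two signs of $w$ gives the recursion
\be
\mathcal P_m\le4m\,\mathcal P_{2m}+Ce^{-cm^\beta}\;.
\ee
It terminates, because $|\nabla_mu_0|<N$ implies that $\mathcal P_m=0$ for large $m$. Hence
\be
\mathcal P_m\le C\sum_{n\ge0}(2^{n+2}m)^n\,e^{-c(2^nm)^\beta}\;.
\ee
The logarithm of the prefactor is at most $C\ln^2(2^{n+2}m)$, which is negligible compared to $(2^nm)^\beta$. This proves \eqref{tail}, with new constants.

Larger deviations follow from the identity $\nabla_mu_0=\nabla_{m+n}u_0-\nabla_nu_m$. For all $n\ge m$ it gives
\be
P_t\big(|\nabla_mu_0|>3vn^\alpha\big)\le\mathcal P_{m+n}+\mathcal P_n\le Ce^{-cn^\beta}\;.
\ee
Consequently, for every $p\ge1$,
\be\label{moments}
\big\la|\nabla_mu_0|^p\big\ra_t\le C\,(vm^\alpha)^p\;.
\ee

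\subsection{Small gaps}

Choose $r_*>0$ such that $r\kappa(4r)\ge4v_*$ for all $r\le r_*$. Let $\delta\le\min(r_*,1/8)$ and $n=\lfloor r_*/\delta\rfloor$. We apply \eqref{balance} to $w=-\nabla_1u=1-d$, with $b=1-\delta$. Together with \eqref{push}, it gives
\be
4v_*\big[P_t(d_0<\delta)-P_t(x_n-x_0<4n\delta)\big]\le2v_*\,P_t(d_0<\delta)\;.
\ee
Thus $P_t(d_0<\delta)\le2P_t(|\nabla_nu_0|>n/2)$. By \eqref{moments}, and since $\alpha<1$, this decays faster than any power of $\delta$. All the negative moments of $d_0$ are therefore bounded. Since $(x_k-x_0)/k$ is an average of $k$ gaps, Jensen's inequality gives, for every $p\ge1$ and $k\ge1$,
\be\label{negmoments}
\Big\la\Big(\frac{k}{x_k-x_0}\Big)^p\Big\ra_t\le\la d_0^{-p}\ra_t\le C\;.
\ee

\section{Derivation of the results: the anharmonic force}\label{sec:force}

The equation of motion \eqref{eom} can be written without approximation as
\be\label{eomR}
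\dot u_i=-(Hu)_i+R_i+v\sigma_i-\frac vN\sum_{j=1}^N\sigma_j\;,\qquad R_i=\sum_{k\ge1}\big[r_k(\nabla_ku_{i-k})-r_k(\nabla_ku_i)\big]\;,
\ee
where $r_k(w)=f(k+w)-f(k)+\kappa(k)w$ for $w>-k$.

We group the Fourier modes in dyadic shells. For a random periodic field $Y$ whose law is invariant under shifts, and for $\ell=1,2,4,\dots$, we define
\be\label{shell}
\hat Y_q=\frac1{\sqrt N}\sum_{j=1}^NY_j\,e^{-iqj}\;,\qquad \|Y\|_\ell^2=\frac1N\sum_{\frac{\pi}{2\ell}<|q|\le\frac\pi\ell}\big\la|\hat Y_q|^2\big\ra\;.
\ee
We write $\|Y\|_{\ell,t}$ when $\la\cdot\ra$ is replaced by $\la\cdot\ra_t$. The shell $\ell$ contains at most $N/\ell$ modes, and it is empty for $\ell>N/2$. By Parseval's identity $\sum_\ell\|Y\|_\ell^2\le\la Y_0^2\ra$, with equality if $\sum_{i=1}^NY_i=0$. The aim of this section is to prove that
\be\label{Rbound}
\|R\|_{\ell,t}^2\le Cv^4\,\ell^{-3+\epsilon}\;.
\ee

\subsection{Response to a local change of the noise}

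Let $\ell=2^p\le N/2$, and let $(\mathcal AY)_i=\frac1\ell\sum_{j=1}^\ell Y_{i+j}$ denote the block average. Consider a solution of \eqref{diff} with $w(0)=0$ and $\int_0^\infty dt'\,|\eta|_1\le\mathcal M$. For each $k\ge1$ define the field $B_k[w]_i=\sqrt{\kappa_{i,i+k}}\;|\nabla_kw_i|$. We claim that
\be\label{response}
\int_0^\infty dt'\sum_{k\ge1}\big|\mathcal AB_k[w]\big|_2^2\le\frac{4(p+1)^2\mathcal M^2}{\ell}\;.
\ee
This bound is deterministic. It requires neither an upper nor a lower bound on the $\kappa_{ij}$.

By \eqref{L1} we have $|w|_1\le\mathcal M$ at all times. We introduce the levels $b_n=2^n\mathcal M/\ell$, and denote by $[w]_b=\max(-b,\min(w,b))$ the truncation at the level $b$. Since $b_p=\mathcal M$,
\be
w=\sum_{n=0}^pw^{(n)}\;,\qquad w^{(0)}=[w]_{b_0}\;,\qquad w^{(n)}=[w]_{b_n}-[w]_{b_{n-1}}\quad(n\ge1)\;.
\ee
Each layer has the form $w^{(n)}_i=\chi_n(w_i)$. Here $\chi_n$ is non-decreasing with slope at most $1$, vanishes at $0$, and is bounded by $b_n$. We use \eqref{entropy} with $\Psi(w)=\int_0^w\chi_n\ge0$. Because $(\nabla_kw_i^{(n)})^2\le\nabla_kw_i^{(n)}\,\nabla_kw_i$, it gives
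\be\label{layerenergy}
\int_0^\infty dt'\sum_{k\ge1}\big|B_k[w^{(n)}]\big|_2^2\le b_n\mathcal M=\frac{2^n\mathcal M^2}{\ell}\;.
\ee

This bound is weaker for the high layers, but these occupy few sites. For $n\ge1$, the layer $w^{(n)}$ is non-zero on at most $\mathcal M/b_{n-1}=2^{1-n}\ell$ sites. For each $k$, the field $Y=B_k[w^{(n)}]$ is then non-zero on at most $2^{2-n}\ell$ sites. The Young and Cauchy--Schwarz inequalities give
\be
|\mathcal AY|_2^2\le\frac{|Y|_1^2}{\ell}\le2^{2-n}\,|Y|_2^2\;.
\ee
The resulting bound also holds for $n=0$, since $|\mathcal AY|_2\le|Y|_2$. Combining it with \eqref{layerenergy}, we see that the left hand side of \eqref{response}, evaluated on a single layer, is at most $4\mathcal M^2/\ell$. Since $0\le B_k[w]\le\sum_nB_k[w^{(n)}]$, Eq.~\eqref{response} follows from the triangle inequality.

\subsection{Fluctuations of functions of the distances}

Let $\Phi_k$, $k\ge1$, be Lipschitz functions such that
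\be\label{Phicond}
\Phi_k'(w)^2\le A_k\,\kappa(k+w)
\ee
for almost all $w>-k$, with some numbers $A_k>0$. We show that
\be\label{equip}
\sum_{k\ge1}\frac1{A_k}\,\big\|\Phi_k(\nabla_ku)\big\|_{\ell,t}^2\le Cv^2\,\frac{\ln^2(2\ell)}{\ell}\;.
\ee
This inequality takes the place of the Brascamp--Lieb inequality used at equilibrium.

Write $Y^k_i=\Phi_k(\nabla_ku_i)$. On the shell $\ell$, the Fourier multiplier of $\mathcal A$ has modulus $|\sin(q\ell/2)|/|\ell\sin(q/2)|\ge2/\pi$. The modes $q\ne0$ have zero mean by shift invariance. Thus, at each time,
\be\label{shellvar}
\|Y^k\|_\ell^2\le\frac{\pi^2}{4}\,{\rm Var}\,(\mathcal AY^k)_0\;.
\ee
We bound this variance with the Efron--Stein inequality \cite{ES}. For a square integrable function $X$ of independent random variables, it states that ${\rm Var}\,X\le\frac12\sum\la(X'-X)^2\ra$. The sum runs over the variables, and $X'$ is obtained by replacing the variable in question with an independent copy.

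As variables we take, for each particle, its sign at time $0$ and its renewals (times and signs) in each of the intervals $(n,n+1]$ with $0\le n<t$. There are at most $3t$ variables per particle. By shift invariance, the sum over the particle whose noise is changed can be exchanged for a sum over the position of the block. Hence
\be\label{ES}
{\rm Var}\,(\mathcal AY^k)_0\le\frac12\sum_{\text{variables of particle }0}\Big\la\big|\mathcal A(Y'^k-Y^k)\big|_2^2\Big\ra\;.
\ee
Replacing one such variable modifies $\sigma_0$ during a time at most $1+t_a$, where $t_a$ is the exponential waiting time until the next renewal. The difference $w=x'-x$ thus obeys \eqref{response} with $\mathcal M=2v(1+t_a)$, and $\la\mathcal M^2\ra\le Cv^2$. Moreover, \eqref{Phicond} and Jensen's inequality give
\be
|Y'^k_i-Y^k_i|\le|\nabla_kw_i|\int_0^1d\lambda\,\sqrt{A_k\,\kappa\big(k+\nabla_ku_i+\lambda\nabla_kw_i\big)}\le\sqrt{A_k}\;B_k[w]_i\;.
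\ee
We now divide \eqref{ES} by $A_k$, sum over $k$ and integrate over $[0,t]$. By \eqref{response}, each of the variables contributes at most $Cv^2(p+1)^2/\ell$. Dividing by $t$ and using \eqref{shellvar}, we obtain \eqref{equip}.

\subsection{Spectrum of the anharmonic force}

The functions $r_k$ do not satisfy \eqref{Phicond} at very small or very large distances. We therefore truncate them, using the bounds of Section~\ref{sec:apriori}. Let $\Lambda=\ell^\beta$, and consider the interval
\be
I_k=\big\{w:\ |w|\le v\Lambda k^\alpha,\ \ k+w\ge k/\Lambda\big\}\;,
\ee
which contains $0$. Let $\Phi_k$ be the continuous function which equals $r_k$ on $I_k$ and is constant on each side of $I_k$. For $w\in I_k$ we have
\be
|r_k'(w)|=|\kappa(k)-\kappa(k+w)|\le C\,|w|\,(k/\Lambda)^{-3-s}\le Cv\Lambda^5k^{\alpha-3-s}\;,\qquad\kappa(k+w)\ge c\,\Lambda^{-3}k^{-2-s}\;.
\ee
Since $2\alpha=1+s+2\beta$, the condition \eqref{Phicond} holds with
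\be
A_k=Cv^2\Lambda^{13}\,k^{-3+2\beta}\;.
\ee

Let us estimate the truncation error. The function $r_k$ is convex, with its minimum $0$ at $w=0$. Hence $0\le r_k-\Phi_k\le r_k\one_{w\notin I_k}$. Taylor's formula gives $r_k(w)\le Cw^2k^{-3-s}\max(1,\frac{k}{k+w})^4$. It then follows from \eqref{moments} and \eqref{negmoments} that
\be
\big\la r_k(\nabla_ku_0)^4\big\ra_t^{1/4}\le Cv^2k^{-2+2\beta}\;,\qquad P_t(\nabla_ku_0\notin I_k)\le C\Lambda^{-8/\beta}=C\ell^{-8}\;.
\ee
By the Cauchy--Schwarz inequality, $\|(r_k-\Phi_k)(\nabla_ku)\|_{\ell,t}\le Cv^2k^{-2+2\beta}\ell^{-2}$. This is summable over $k$.

In Fourier space, the $k$-th term of $R$ in \eqref{eomR} is the transform of $r_k(\nabla_ku)$ multiplied by $e^{-iqk}-1$. On the shell $\ell$, this factor has modulus at most $\pi\min(1,k/\ell)$. The triangle inequality, followed by the Cauchy--Schwarz inequality in $k$, yields
\be
\|R\|_{\ell,t}\le Cv^2\ell^{-2}+\pi\Big[\sum_{k\ge1}\min\Big(1,\frac k\ell\Big)^2A_k\Big]^{1/2}\Big[\sum_{k\ge1}\frac{\|\Phi_k(\nabla_ku)\|_{\ell,t}^2}{A_k}\Big]^{1/2}\;.
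\ee
The first sum is at most $Cv^2\ell^{-2+15\beta}$, and the second is bounded by \eqref{equip}. As $16\beta<\epsilon$, this proves \eqref{Rbound}.

Finally we let $t\to\infty$ at fixed $N$. On the configurations whose gaps exceed $\delta_N$, the force $R$ is a bounded Lipschitz function of the displacements. The convergence shown in Section~\ref{sec:diff} thus transfers \eqref{Rbound} to the stationary state. Restoring the superscript, we have proved that
\be\label{Rfinal}
\|R\|_\ell^2\le Cv^4\ell^{-3+\epsilon}\;,\qquad\frac1t\int_0^tdt'\,\|R^\qu(t')\|_\ell^2\le Cv^4\ell^{-3+\epsilon}\quad(t\ge1)\;.
\ee

\section{Consequences for the displacements}\label{sec:conseq}

In this section all the sums over $\ell$ run over powers of two.

\subsection{Stationary state}

Subtracting \eqref{harm} from \eqref{eomR} eliminates the noise, and leaves $\dot y=-Hy+R$. For $q\ne0$,
\be
\hat y_q(t)=\int_{-\infty}^tdt'\,e^{-\mu_q(t-t')}\hat R_q(t')\;.
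\ee
By Minkowski's inequality and stationarity, $\la|\hat y_q|^2\ra\le\la|\hat R_q|^2\ra/\mu_q^2$. We also have $\la|\hat\xi_q|^2\ra\le T/\mu_q$, see \eqref{Kq}. Together with \eqref{mu} and \eqref{Rfinal}, these bounds give
\be\label{spectra}
\|y\|_\ell^2\le Cv^4\ell^{2s-1+\epsilon}\;,\qquad\|\xi\|_\ell^2\le Cv^2\ell^s\;,\qquad\|u\|_\ell^2\le Cv^2\ell^s\;.
\ee
The last bound follows from the first two, because $2s-1+\epsilon<s$. Summing the first one over $\ell\le N/2$ proves the first inequality in \eqref{main}. Similarly,
\be\label{cross}
\big|\,\|u\|_\ell^2-\|\xi\|_\ell^2\,\big|\le\|y\|_\ell\,\big(\|u\|_\ell+\|\xi\|_\ell\big)\le Cv^3\ell^{(3s-1+\epsilon)/2}\;,
\ee
and summation gives the first inequality in \eqref{mainvar}.

Consider now the increments $\Delta Y_i=Y_{i+k}(t)-Y_i(0)$. By stationarity we may assume $t\ge0$. Since $\|\Delta Y\|_\ell\le2\|Y\|_\ell$, the bounds \eqref{spectra} and \eqref{cross} also hold for the increments. This is sufficient for $s<0$. For $s\ge0$ we write
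\be
\hat y_q(t)-\hat y_q(0)=(e^{-\mu_qt}-1)\,\hat y_q(0)+\int_0^tdt'\,e^{-\mu_q(t-t')}\hat R_q(t')\;.
\ee
The root mean square of this quantity is at most $2\min(1,\mu_qt)\,\la|\hat R_q|^2\ra^{1/2}/\mu_q$. The shift of the label contributes a term $(e^{iqk}-1)\hat y_q(t)$. Since $z\ge1$, both $\min(1,\mu_qt)$ and $|e^{iqk}-1|$ are at most $C\min(1,\LL/\ell)$ on the shell $\ell$. Therefore
\be
\|\Delta y\|_\ell^2\le Cv^4\ell^{2s-1+\epsilon}\min(1,\LL/\ell)^2\;,\qquad
\big|\,\|\Delta u\|_\ell^2-\|\Delta\xi\|_\ell^2\,\big|\le Cv^3\ell^{(3s-1+\epsilon)/2}\min(1,\LL/\ell)\;.
\ee
Both powers of $\ell$ are smaller than $1$, so that the sums over $\ell$ are at most $Cv^4\LL^{\theta_1}$ and $Cv^3\LL^{\theta_2}$ respectively. This completes the proof of \eqref{main} and \eqref{mainvar}.

For $s\ge0$, the increments of $y$ are thus negligible in mean square on the scale of those of $\xi$. The limits \eqref{Blim}--\eqref{loggas} and the Gaussian statistics then follow from the corresponding properties of $\xi$, which are derived in the Appendix.

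\subsection{Quenched initial condition}

The bound \eqref{Rfinal} on $R^\qu$ holds only on average over time. To obtain a result at a given time, we use the monotonic approach to the stationary solution. Write $\|Y\|^2=\la Y_0^2\ra$ and let $w=u-u^\qu$. By \eqref{entropy}, with $\Psi(w)=w^2/2$ and $\eta=0$, the norm $\|w(t)\|$ is non-increasing. Since $w(0)=u(0)$, this gives $\|u^\qu(t)\|\le2\|u\|$, which is bounded for $s<0$ by \eqref{spectra}.

Let now $s\ge0$ and $t\ge1$. In this subsection we set $\LL=t^{1/z}$. We decompose $w=w^0+w^1$, with
\be
w^0(t')=e^{-t'H}u(0)\;,\qquad w^1(t')=\int_0^{t'}dt''\,e^{-(t'-t'')H}\big[R-R^\qu\big](t'')\;.
\ee
Using $\xi^\qu(t)=\xi(t)-e^{-tH}\xi(0)$, we find
\be\label{qudecomp}
u^\qu(t)-\xi^\qu(t)=\int_0^tdt'\,e^{-(t-t')H}R(t')-w^1(t)\;.
\ee
On the shell $\ell$ one has $\int_0^tdt'\,e^{-\mu_qt'}\le C\min(t,\ell^z)$. Moreover, $\sum_\ell\min(t,\ell^z)^2\ell^{-3+\epsilon}\le C\LL^{\theta_1}$. By \eqref{Rfinal}, the integral in \eqref{qudecomp} thus has a mean square at most $C\LL^{\theta_1}$. For the same reason, Young's inequality in the time variable gives
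\be\label{w1avg}
\frac1t\int_0^tdt'\,\|w^1(t')\|^2\le C\LL^{\theta_1}\;.
\ee

For $t/2\le t'\le t$, the Cauchy--Schwarz inequality in time and Eqs.~\eqref{Rfinal} and \eqref{spectra} give
\be
\|w^1(t')\|_\ell\le C\,t\,\ell^{(-3+\epsilon)/2}\;,\qquad\|w^0(t')\|_\ell\le C\ell^{s/2}e^{-c(\LL/\ell)^z}\;.
\ee
Summing over the shells, we obtain
\be
\big|\la w^0_0(t')\,w^1_0(t')\ra\big|\le C\LL^{(3s-1+\epsilon)/2}\;,\qquad
\Big|\frac{d}{dt'}\|w^0(t')\|^2\Big|\le C\sum_\ell\frac{e^{-c(\LL/\ell)^z}}{\ell}\le\frac{C\LL^s}{t}\;.
\ee
Let $0<\varrho\le1/2$ and $(1-\varrho)t\le t'\le t$. Expanding the squares in $\|w(t)\|^2\le\|w(t')\|^2$, we find
\be
\|w^1(t)\|^2\le\|w^1(t')\|^2+C\varrho\,\LL^s+C\LL^{(3s-1+\epsilon)/2}\;.
\ee
We average this inequality over $t'$. By \eqref{w1avg}, the first term on the right then becomes at most $C\LL^{\theta_1}/\varrho$. With the choice $\varrho=\frac12\LL^{(\theta_1-s)/2}$, each of the three terms is at most $C\LL^{(s+\theta_1)/2}$. Inserting this in \eqref{qudecomp} proves \eqref{mainqu}. The Gaussian limit and its covariance \eqref{covqu} again follow from the Appendix.

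\subsection{Crystalline order}

Let $s<0$. Summing \eqref{spectra} over $\ell$ gives $\la u_i^2\ra\le Cv^2$. To prove \eqref{LRO} we write $\mathcal O_M(X)=e^{2\pi i\Sigma(X-\bar x)}$, where
\be
\Sigma(X)=\sum_{j\in\mathbb Z}\Big[\varphi\Big(\frac{j+u_j-X}{M}\Big)-\one_{j\le0}\Big]\;.
\ee
Let $\Sigma_0$ be the same sum for $u=0$. It satisfies $\Sigma_0(X+1)=\Sigma_0(X)+1$, and its derivative is a Riemann sum equal to $1+O(1/M)$. Hence $\Sigma_0(X)=\Sigma_0(0)+X+O(1/M)$, uniformly in $X$. Next we expand in the displacements,
\be\label{Sigmaexp}
\Big|\Sigma(X)-\Sigma_0(X)-\frac1M\sum_j\varphi'\Big(\frac{j-X}{M}\Big)u_j\Big|\le C\sum_j\frac{u_j^2}{(M+|j-X|)^2}\;.
\ee
For the terms with $|j-X|\le2M$ this is Taylor's formula. Each of the other terms is at most $1$, and vanishes unless $|u_j|\ge|j-X|/2$. The mean of the right hand side of \eqref{Sigmaexp} is at most $C/M$.

It remains to bound the term linear in $u$. By summation by parts, the Fourier series of its coefficients is at most $C\min(1,1/(M|q|))$. According to \eqref{spectra}, its mean square is therefore at most
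\be
C\sum_\ell\ell^s\min(1,\ell/M)^2\le CM^s\;.
\ee
We conclude that $\la|\Sigma(X)-\Sigma_0(0)-X|\ra\le CM^{-|s|/2}$ for every $X$. Conditioning on $\bar x$ and applying this bound at the points $X-\bar x$ and $-\bar x$, we obtain \eqref{LRO}.

\section{Conclusion and outlook}\label{sec:conclusion}

We have compared the long-range active Riesz gas with its harmonic approximation, for an arbitrary strength of the noise. For $0\le s<1$ the large-scale fluctuations are Gaussian, with the exponents and amplitudes found at weak noise in \cite{TLS}, for both annealed and quenched initial conditions. At these scales the activity enters only through $T_{\rm eff}$. For $-1<s<0$ the gas is crystalline at any activity.

Some questions remain open. We do not claim that the exponents $\theta_1$ and $\theta_2$ are optimal, and we have not proved convergence beyond finite-dimensional distributions and second moments. Our constants are not uniform as $\gamma\to0$, so that the crossovers described in \cite{TLS} for a diverging persistence time are not covered. For $s<0$, the usual translational order correlation satisfies $\la\cos2\pi(u_k-u_0)\ra\ge1-Cv^2$, and it is thus bounded away from zero at weak noise. At strong noise we have proved order for the observable \eqref{orderpar}, but we have not shown that the first Bragg peak of the density is non-zero.

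Finally, our argument stops at $s=1$. For $s>1$ the anharmonic force is no longer negligible at large scales, and we expect it to renormalize the stiffness of the gas. It would be interesting to prove a Gaussian limit in this regime too, with a stiffness which depends on the activity.

\appendix

\section{The harmonic dynamics}

The variances below were computed in \cite{TLS}. We recall them with the error bounds that we need, and we prove the Gaussian limit.

{\bf Covariance.} Using $\la\sigma_i(t)\sigma_j(0)\ra=\delta_{ij}e^{-2\gamma|t|}$ in \eqref{harm}, one finds for $q\ne0$
\be
K_q(t)\equiv\la\hat\xi_q(t)\hat\xi_{-q}(0)\ra=2T\int\frac{d\omega}{2\pi}\,\frac{e^{i\omega t}}{\omega^2+\mu_q^2}\,\frac{4\gamma^2}{\omega^2+4\gamma^2}\;.
\ee
Replacing the last factor by $1$ gives the covariance for a white noise. This changes the integrand by at most $1/(\omega^2+4\gamma^2)$ in modulus, and increases it when $t=0$. Hence
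\be\label{Kq}
K_q(0)\le\frac{T}{\mu_q}\;,\qquad\Big|K_q(t)-\frac{T}{\mu_q}e^{-\mu_q|t|}\Big|\le\frac{T}{2\gamma}\;.
\ee
It follows that, uniformly in $k$, $N$ and the times,
\be\label{Bharm}
\big\la(\xi_k(t)-\xi_0(0))^2\big\ra=\frac{2T}{N}\sum_{q\ne0}\frac{1-\cos(qk)\,e^{-\mu_q|t|}}{\mu_q}+O(1)\;,
\ee
\be\label{Bharmqu}
\big\la\xi_0^\qu(t_1)\,\xi_0^\qu(t_2)\big\ra=\frac{T}{N}\sum_{q\ne0}\frac{e^{-\mu_q|t_1-t_2|}-e^{-\mu_q(t_1+t_2)}}{\mu_q}+O(1)\;.
\ee

For $0<s<1$ we replace $k$ by $\lfloor nx\rfloor$ and $t$ by $n^zt$, and set $q=p/n$. After division by $n^s$, Eq.~\eqref{Bharm} becomes a Riemann sum of mesh $2\pi n/N\to0$. Its summand is dominated by the integrable function $C\min(1,|p|^{-z})$, and the sum converges to \eqref{Blim}. The amplitudes in \eqref{amplitudes} follow from
\be
\int_0^\infty dp\,\frac{1-\cos p}{p^{1+s}}=\frac{\pi}{2\,\Gamma(1+s)\sin(\pi s/2)}\;,\qquad\int_0^\infty dp\,\frac{1-e^{-p^z}}{p^z}=\frac{\Gamma(1/z)}{s}\;.
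\ee
In the same way, the rescaled covariance \eqref{Bharmqu} converges to $\frac12[\mathcal B(0,t_1+t_2)-\mathcal B(0,t_1-t_2)]$, which is \eqref{covqu}.

For $s=0$ one has $\mu_q=\pi|q|-q^2/2$. Let $|k|\le N/2$, $|t|\le N$ and $\LL=1+|k|+|t|$. The modes $|q|\le1/\LL$ contribute $O(1)$ to \eqref{Bharm}. For the other modes, $\frac{2T}{N}\sum1/\mu_q=\frac{2T}{\pi^2}\ln\LL+O(1)$, while the term containing the cosine is $O(1)$. The latter bound comes from the exponential damping if $|t|\ge\LL/3$, from summation by parts if $|k|\ge\LL/3$, and is immediate in the remaining case $\LL\le3$. This gives \eqref{loggas} for $\xi$. Up to $O(1)$, the quenched variance \eqref{Bharmqu} at time $t$ is one half of \eqref{Bharm} at $k=0$ and time $2t$.

{\bf Gaussian limit.} Let $Z$ be a linear combination, with fixed coefficients, of finitely many increments $\xi_k(t)-\xi_0(0)$, or of finitely many values $\xi_0^\qu(t)$. It is a sum of independent centered terms,
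\be
Z=\sum_{j=1}^NZ_j\;,\qquad Z_j=v\int dt\,\psi_j(t)\,\sigma_j(t)\;.
\ee
Each $\psi_j$ is a finite combination of the propagators $[e^{-t'H}]_{ij}-1/N$, where $t'\ge0$ is the time lag. These are bounded by $\frac1N\sum_{q\ne0}e^{-\mu_qt'}\le C(1+t')^{-1/z}$. Since $z<2$, we obtain $\int\psi_j^2\le C$.

For $t_1<t_2<t_3<t_4$, the four-point function of the telegraphic noise is $e^{-2\gamma(t_2-t_1)}e^{-2\gamma(t_4-t_3)}$. It is smaller than the sum over the three pairings, so that $\la Z_j^4\ra\le3\,(2T\int\psi_j^2)^2$. Moreover, $2T\sum_j\int\psi_j^2$ is the variance that $Z$ would have for a white noise, which equals $\la Z^2\ra+O(1)$ by \eqref{Kq}. Hence
\be
\sum_{j=1}^N\la Z_j^4\ra\le C\,\big(1+\la Z^2\ra\big)\;.
\ee
Lyapunov's condition $\sum_j\la Z_j^4\ra/\la Z^2\ra^2\to0$ thus holds whenever $\la Z^2\ra\to\infty$, and $Z/\la Z^2\ra^{1/2}$ then converges to a standard Gaussian. If instead the rescaled variance of $Z$ tends to zero, the rescaled variable tends to zero as well. Since the coefficients are arbitrary, the finite-dimensional distributions converge to Gaussian ones.

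\begin{thebibliography}{99}

\bibitem{ADBM1} L. Touzo, P. Le Doussal and G. Schehr, {\it Interacting, running and tumbling: the active Dyson Brownian motion}, EPL {\bf 142}, 61004 (2023).

\bibitem{Lewin} M. Lewin, {\it Coulomb and Riesz gases: The known and the unknown}, J. Math. Phys. {\bf 63}, 061101 (2022).

\bibitem{Spohn} H. Spohn, {\it Tracer dynamics in Dyson's model of interacting Brownian particles}, J. Stat. Phys. {\bf 47}, 669 (1987).

\bibitem{OS} H. Osada and K. Suzuki, {\it The singular Gaussian scaling limit for a tagged particle in the infinite-dimensional Dyson model at $\beta=2$}, arXiv:2611.08365.

\bibitem{DKM} R. Dandekar, P. L. Krapivsky and K. Mallick, {\it Dynamical fluctuations in the Riesz gas}, Phys. Rev. E {\bf 107}, 044129 (2023).

\bibitem{Boursier1} J. Boursier, {\it Optimal local laws and CLT for the circular Riesz gas}, arXiv:2112.05881.

\bibitem{Boursier2} J. Boursier, {\it Decay of correlations and thermodynamic limit for the circular Riesz gas}, arXiv:2209.00396.

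\bibitem{Lelotte} R. Lelotte, {\it Phase transitions in one-dimensional Riesz gases with long-range interaction}, arXiv preprint (2023).

\bibitem{Pei} Y. R. Pei, {\it Uniform displacement bounds and Gibbs limits for periodic one-dimensional Riesz gases}, arXiv:2609.28503.

\bibitem{TLS} L. Touzo, P. Le Doussal and G. Schehr, {\it Spatio-temporal fluctuations in the passive and active Riesz gas on the circle}, arXiv:2411.01355.

\bibitem{ADBM2} L. Touzo, P. Le Doussal and G. Schehr, {\it Fluctuations in the active Dyson Brownian motion and the overdamped Calogero-Moser model}, arXiv:2307.14306.

\bibitem{TLS26} L. Touzo, P. Le Doussal and G. Schehr, {\it Density and current fluctuations for run-and-tumble particles with and without interactions}, arXiv:2611.03187.

\bibitem{FS} T. Funaki and H. Spohn, {\it Motion by mean curvature from the Ginzburg-Landau $\nabla\phi$ interface model}, Commun. Math. Phys. {\bf 185}, 1 (1997).

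\bibitem{BEYY} P. Bourgade, L. Erd\H{o}s, H.-T. Yau and J. Yin, {\it Fixed energy universality for generalized Wigner matrices}, Commun. Pure Appl. Math. {\bf 69}, 1815 (2016).

\bibitem{AD} S. Armstrong and P. Dario, {\it Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models}, arXiv:2203.14926.

\bibitem{Dario} P. Dario, {\it Hydrodynamic limit for a class of degenerate convex $\nabla\varphi$-interface models}, arXiv:2409.20405.

\bibitem{BG} L. Boccardo and T. Gallou\"et, {\it Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. {\bf 87}, 149 (1989).

\bibitem{AM} M. Aizenman and P. A. Martin, {\it Structure of Gibbs states of one dimensional Coulomb systems}, Commun. Math. Phys. {\bf 78}, 99 (1980).

\bibitem{AGL} M. Aizenman, S. Goldstein and J. L. Lebowitz, {\it Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems}, J. Stat. Phys. {\bf 103}, 601 (2001).

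\bibitem{ES} B. Efron and C. Stein, {\it The jackknife estimate of variance}, Ann. Statist. {\bf 9}, 586 (1981); J. M. Steele, {\it An Efron-Stein inequality for nonsymmetric statistics}, Ann. Statist. {\bf 14}, 753 (1986).

\end{thebibliography}

\end{document}
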